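\documentclass[11pt,a4paper]{article}
\usepackage[left=2cm,top=3cm,bottom=3cm,right=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
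\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\mathsf{T}}

\begin{document}

\title{\bfseries Random convex hulls in symmetric spaces of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the asymptotic volume of the geodesic convex hull of a Poisson point process in a ball of growing radius $R$, in every symmetric space $X$ of non-compact type and rank at least two. At fixed intensity, the missed proportion of the volume and the proportion of points which are vertices are both asymptotic to an explicit multiple of $(\log R)^2/R$, which does not depend on the intensity. In rank one these proportions stay bounded away from zero. At intensity $e^{-s\sqrt R}$ the covered proportion converges to $e^{-c_Xs^2}$, where $c_X$ is an explicit constant read off from the root system. Both results follow from a sharp threshold for a given point to belong to the hull. The proof combines martingales along flats, a submodular inequality for Gaussian determinants and a semialgebraic first moment bound.
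\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction and overview of main results}

\subsection{General introduction and motivation}

How much of a convex body is covered by the convex hull of random points, and how many of the points are vertices? These questions go back to R\'enyi and Sulanke \cite{RS}. For a smooth convex body in $\RR^d$ and points of intensity $\gamma\to\infty$, the missed volume is asymptotic to a multiple of $\gamma^{-2/(d+1)}$ times the affine surface area \cite{Sch}. Analogous results hold for a fixed convex body in hyperbolic space $\HH^d$ \cite{BLW,BT}. In that regime only small scales matter, and the exponent is the Euclidean one.

The large-scale geometry becomes visible when the container grows. Benjamini and Eldan \cite{BE} proved that the convex hull of $n$ points in $\HH^d$ has volume $O(n)$. Besau, Gusakova and Th\"ale \cite{BGT} proposed the Poisson hull in a horoball of $\HH^d$ as the local model for random polytopes in balls of growing radius. They computed the covered proportion of the volume, which lies strictly between $0$ and $1$ and is of order $\gamma$ as $\gamma\downarrow0$. Hulls of random ideal points were studied in \cite{KS,AO}. All of this work concerns real hyperbolic space, where convex hulls are polyhedra and can be analysed through their facets.

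The model of \cite{BGT} was put forward as the convex-hull counterpart of the ideal Poisson--Voronoi tessellation \cite{DCE}. The most consequential property of that tessellation is its dependence on the \emph{rank} of the ambient symmetric space, discovered by Fr\k{a}czyk, Mellick and Wilkens \cite{FMW}; see also \cite{DRW}. This raises the question of what random convex hulls look like in higher rank, for instance in $\HH^2\times\HH^2$ or in $\mathrm{SL}(n,\RR)/\mathrm{SO}(n)$ with $n\ge3$. Convexity is much less tractable in these spaces. There is no facet description of convex hulls (see \cite{FMPV} for the resulting computational difficulties), and convex sets invariant under large groups are rigid, by theorems of Kleiner and Leeb \cite{KL} and Quint \cite{Q}. We are not aware of earlier asymptotic results on random convex hulls in growing balls of these spaces. This paper answers both of the questions above for all of them, with exact constants.

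\subsection{Overview of the main results}

Let $X$ be a symmetric space of non-compact type, of dimension $d$ and rank $r\ge2$. Let $V_{\gamma,R}$ be the proportion of a ball of radius $R$ covered by the convex hull of the Poisson points of intensity $\gamma$ in that ball. Our main result, Theorem~\ref{thm:Volume}, states that
\[
	-\log\EE V_{\gamma,R}\sim c_X\,\frac{L^2}{R},\qquad\text{where}\quad L:=\log\frac{R^{(d-r+2)/2}}{\gamma},
\]
as $R\to\infty$. This holds in particular for all bounded intensities with $\log(1/\gamma)=o(R)$. The constant is
\[
	c_X=\frac{1}{2|\rho|\,\max_w\sin^2\angle(\rho,w\rho)},
\]
where $\rho$ is half the sum of the positive roots and $w$ ranges over the Weyl group.

At fixed intensity the hull therefore fills the ball, which never happens in rank one. For example, in $\HH^2\times\HH^2$ and for every fixed $\gamma>0$,
\[
	1-\EE V_{\gamma,R}\sim2\sqrt2\,\frac{(\log R)^2}{R}.
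\]
This rate is not the one suggested by affine surface area. The sphere has $r-1$ principal curvatures equal to $1/R$, so the classical formula would predict the much larger value $R^{-(r-1)/(d+1)}$. Moreover, the hull continues to fill the ball as long as $\gamma\ge e^{-o(\sqrt R)}$, and the transition at $\gamma=e^{-s\sqrt R}$ has the Gaussian profile $e^{-c_Xs^2}$. In $\HH^d$, by contrast, \cite{BE} gives $\EE V_{\gamma,R}=O(\gamma)$.

These statements follow from Theorem~\ref{thm:Threshold}, which locates the boundary of the hull. To show that a point lies in the hull, we construct a martingale which starts there, moves along flats and ends at sample points. It is a discrete form of Brownian motion stopped when its range reaches a given length, a stopping time studied in \cite{Imhof}. The main work is to show that no other configuration of sample points does better. This has three parts. A smoothing argument shows that membership in the hull is always witnessed by a martingale with boundedly many steps, in the spirit of the description of bi-convex hulls by Aumann and Hart \cite{AH}. An inequality for Gaussian determinants, based on the Lov\'asz extension of a submodular function \cite{Lov}, then singles out an overconstrained subset of the sample points involved. Finally, a variant of Yomdin's quantitative Sard theorem \cite{Yom} shows that such a subset is unlikely to occur.

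\section{Preliminaries}

\subsection{Notation}

We write $\dist$ and $\vol$ for the Riemannian distance and volume, $B(x,s)$ for the closed ball with centre $x$ and radius $s$, and $B_R:=B(o,R)$ for a fixed point $o\in X$. The symbol $\conv$ denotes the \emph{closed} geodesic convex hull. For symmetric matrices, $P\preceq P'$ means that $P'-P$ is positive semidefinite. The letters $c,C$ denote positive constants which may change from line to line. They may depend on $X$ and on the parameters $\eps,a$ of Theorem~\ref{thm:Threshold}, but never on $R$, $\gamma$ or the point under consideration.

\subsection{Symmetric spaces and the solvable model}

We refer to \cite{Hel1,Hel2} for the facts in this subsection. Let $\fa$ and $\fn$ be the abelian and nilpotent parts of an Iwasawa decomposition for $X$, so that $\dim\fa=r$ and $\dim\fn=m:=d-r$. Put $N:=\exp\fn$. The group $N\exp\fa$ acts simply transitively on $X$, and we identify $X$ with this group, equipped with a left-invariant metric. Every point has a unique representation $y=ne^Z$, and we call $Z=Z(y)\in\fa$ its \emph{height}. The height is a $1$-Lipschitz homomorphism, and each set $y\exp\fa$ is a totally geodesic flat on which it is an isometry. For $X=\HH^d$ this is the upper halfspace model.

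The space $\fn$ is orthogonal to $\fa$ and has an orthonormal basis $E_1,\ldots,E_m$ with $[Z,E_i]=\alpha_i(Z)E_i$. Here $\alpha_1,\ldots,\alpha_m$ are the positive roots, listed with multiplicity. We identify $\fa$ with its dual. Then $\rho:=\frac12\sum_i\alpha_i$ lies in the open chamber $\fa^+:=\{Z:\alpha_i(Z)>0\text{ for all }i\}$. The volume element is
\begin{equation}\label{eq:Volume}
	\dint\!\vol(ne^Z)=e^{-2\rho(Z)}\,\dint n\,\dint Z,
\end{equation}
where $\dint n$ is Lebesgue measure in the coordinates $\log n\in\fn$. In these coordinates the group law of $N$ is polynomial.

For $r\ge2$ we define
\begin{equation}\label{eq:Kappa}
	\kappa:=\max\Big\{\frac12\sum_{i=1}^m|\alpha_i(Z)|:Z\in\fa,\ |Z|=1,\ \rho(Z)=0\Big\},\qquad c_X:=\frac{|\rho|}{2\kappa^2}.
\end{equation}
Since $\frac12\sum_i|\alpha_i(Z)|=\max_w(w\rho)(Z)$, we have $\kappa=|\rho|\max_w\sin\angle(\rho,w\rho)$. Thus $c_X$ is the constant from the introduction.

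\subsection{Geodesics, balls and convexity}\label{sec:Balls}

Write the left-trivialised velocity of a geodesic as $\dot Z+\omega$, where $\omega=\sum_i\omega_iE_i\in\fn$. The geodesic equation of a left-invariant metric, $\langle\dot\xi,\zeta\rangle=\langle\xi,[\xi,\zeta]\rangle$ for all $\zeta$, gives
\begin{equation}\label{eq:Geodesic}
	\ddot Z=-\sum_{i=1}^m\omega_i^2\,\alpha_i,\qquad|\dot\omega|\le C|\omega|\,(|\dot Z|+|\omega|).
\end{equation}
As $X$ is a Hadamard manifold, the distance between two geodesics is a convex function. The distance to a non-empty closed convex set is convex and $1$-Lipschitz, and outside the set it is differentiable with a gradient of length one.

Given $x\in B_R$, we apply an element of the identity component of the isometry group which moves $x$ to the neutral element and $o$ to $e^H$, with $H=H(x)$ in the closure of $\fa^+$. We call these coordinates \emph{adapted} to $x$. Put
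\[
	\ell(x):=\sqrt{R^2-\dist(o,x)^2}=\sqrt{R^2-|H|^2}.
\]
For $\theta\in(0,1/2)$, the point $x$ is called \emph{$\theta$-typical} if $\ell(x)\le\theta R$ and $\big|H/|H|-\rho/|\rho|\big|\le\theta$.

The image of $\vol$ under $x\mapsto H(x)$ has density proportional to $\prod_i\sinh\alpha_i(H)\le e^{2\rho(H)}$. By Laplace's method, the sphere of radius $s$ has area asymptotic to a multiple of $s^{(r-1)/2}e^{2|\rho|s}$. Hence $\frac{\dint}{\dint s}\log\vol(B_s)\to2|\rho|$, and uniformly for $0\le h\le R/2$,
\begin{equation}\label{eq:Shell}
	\frac{\vol(B_{R-h})}{\vol(B_R)}=\exp\big(-(2|\rho|+o(1))\,h\big),\qquad R\to\infty.
\end{equation}
Points of $B_R$ which are not $\theta$-typical satisfy $\rho(H)\le(1-\theta^2/2)|\rho|R$. For fixed $\theta$ and large $R$, therefore,
\begin{equation}\label{eq:Atypical}
	\vol\{x\in B_R:x\text{ is not $\theta$-typical}\}\le e^{-\theta^2|\rho|R/2}\vol(B_R).
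\end{equation}

Finally, there is $c_0=c_0(X)>0$ with the following property. If $\theta$ is small, $R$ is large and $x$ is $\theta$-typical, then in adapted coordinates
\begin{equation}\label{eq:Distance}
	\big|\dist(o,y)^2-|H-Z(y)|^2\big|\le1\qquad\text{for all }y\in B(x,c_0R).
\end{equation}
Indeed, let $n(s)e^{Z(s)}$ be the unit speed geodesic from $x$ to $y=ne^Z$. Along it $\alpha_i(H-Z(s))\ge cR$ for all $i$, so the curve $n(s)e^H$ has speed $|e^{-\ad(H-Z(s))}\omega(s)|\le e^{-cR}$. Thus $\dist(o,ne^H)\le Re^{-cR}$, while $\dist(ne^H,y)=|H-Z|$.

\section{Model and results}

\subsection{Random convex hulls in balls and horoballs}

Let $\eta_\gamma$ be a Poisson point process on $X$ with intensity measure $\gamma\vol$, and put
\[
	\eta_{\gamma,R}:=\eta_\gamma\cap B_R,\qquad K_{\gamma,R}:=\conv(\eta_{\gamma,R}),\qquad V_{\gamma,R}:=\frac{\vol(K_{\gamma,R})}{\vol(B_R)}.
\]
We refer to the points of $\eta_{\gamma,R}$ as \emph{sample points}. A sample point is a \emph{vertex} if it does not lie in the closed convex hull of the others, and $f_0(K_{\gamma,R})$ is the number of vertices. The Mecke equation \cite[Chapter 4]{LP} gives Efron's identity
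\begin{equation}\label{eq:Efron}
	\EE f_0(K_{\gamma,R})=\gamma\int_{B_R}\PP(x\notin K_{\gamma,R})\,\dint\!\vol(x)=\gamma\vol(B_R)\,(1-\EE V_{\gamma,R}).
\end{equation}
We begin with two elementary observations. The first shows that the horoball model of \cite{BGT} degenerates in higher rank, so that the growing balls have to be studied directly.

\begin{proposition}\label{prop:Elementary}
	\begin{itemize}
		\item[(a)] If $r\ge2$, then $\conv(\eta_\gamma\cap B)=B$ almost surely, for every closed horoball $B$ and every $\gamma>0$.
		\item[(b)] If $r=1$, then $1-\EE V_{\gamma,R}\ge c\,e^{-\gamma\vol(B_1)}$ for all $\gamma>0$ and $R\ge3$.
	\end{itemize}
\end{proposition}

\subsection{The local threshold}

From now on $r\ge2$, unless stated otherwise, and
\[
	L:=\log\big(R^{1+m/2}/\gamma\big).
\]
Whether a typical point is covered is decided by comparing $\ell(x)$ with $L/(\sqrt2\kappa)$.

\begin{theorem}\label{thm:Threshold}
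	Let $\eps\in(0,1)$ and $a>0$. There are $\theta,c,R_0>0$, depending only on $X$, $\eps$ and $a$, such that the following holds whenever $R\ge R_0$, $a\log R\le L\le\theta R$, and $x\in B_R$ is $\theta$-typical.
	\begin{itemize}
		\item[(i)] If $\sqrt2\,\kappa\,\ell(x)\le(1-\eps)L$, then $\PP(x\in K_{\gamma,R})\le e^{-cL}$.
		\item[(ii)] If $\sqrt2\,\kappa\,\ell(x)\ge(1+\eps)L$, then $\PP(x\notin K_{\gamma,R})\le\exp(-e^{cL})$.
	\end{itemize}
\end{theorem}

Thus, up to a set of small volume, the hull is a concentric ball whose boundary lies at depth about $L^2/(4\kappa^2R)$ inside $B_R$.

\subsection{The volume and the number of vertices}

\begin{theorem}\label{thm:Volume}
	Let $X$ be a symmetric space of non-compact type and rank at least two. Let $R\to\infty$, and let $\gamma=\gamma(R)$ satisfy $\liminf L/\log R>0$ and $L/R\to0$. Then
	\[
		-\frac{R}{L^2}\log\EE V_{\gamma,R}\longrightarrow c_X,\qquad\text{and}\qquad-\frac{R}{L^2}\log V_{\gamma,R}\longrightarrow c_X\quad\text{in probability}.
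	\]
\end{theorem}

\begin{corollary}\label{cor:Fixed}
	If $r\ge2$, then for every fixed $\gamma>0$,
	\[
		\frac{\EE f_0(K_{\gamma,R})}{\gamma\vol(B_R)}=1-\EE V_{\gamma,R}\sim c_X\,\frac{(d-r+2)^2}{4}\,\frac{(\log R)^2}{R},\qquad R\to\infty.
	\]
	In particular, a symmetric space of non-compact type has rank at least two if and only if $\EE V_{\gamma,R}\to1$ at fixed intensity.
\end{corollary}

\begin{corollary}\label{cor:Window}
	If $r\ge2$ and $R^{-1/2}\log(1/\gamma)\to s\in[0,\infty]$, then $V_{\gamma,R}\to e^{-c_Xs^2}$ in probability.
\end{corollary}

\begin{remark}
	For $\HH^2\times\HH^2$ with factors of curvature $-1$ we have $|\rho|=\kappa=c_X=1/\sqrt2$, and the constant in Corollary~\ref{cor:Fixed} is $2\sqrt2$. For $\mathrm{SL}(3,\RR)/\mathrm{SO}(3)$, normalise the metric so that $\fa$ is the space of traceless diagonal matrices with the Euclidean norm. Then $\rho=(1,0,-1)$, $\kappa^2=3/2$ and $c_X=\sqrt2/3$, and the constant is $25\sqrt2/12$. The regimes $L=o(\log R)$ and $L\asymp R$ are not covered by Theorem~\ref{thm:Volume}.
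\end{remark}

\section{Proofs}

In Sections~\ref{sec:Outer} and~\ref{sec:Inner} we use coordinates adapted to $x$. All constants $c,C$ there are independent of $\theta$. The number $\theta$ is taken sufficiently small, and then $R_0$ sufficiently large, in terms of these constants. For $0<t\le1$ we put
\[
	\cB_t:=\{\exp Y:Y\in\fn,\ |Y|\le tR^{-1/2}\}.
\]

\subsection{Proof of Theorem~\ref{thm:Threshold}, part (i)}\label{sec:Outer}

Put $\beta:=\eps/20$ and $T:=(1-\eps)L/(\sqrt2\kappa)$. Then $\ell(x)\le T\le C\theta R$, and $T$ is large. For $Z\in\fa$ let
\[
	\chi(Z)^2:=\Big(\sum_i\alpha_i(Z)^+\Big)^2+\Big(\sum_i\alpha_i(Z)^-\Big)^2.
\]
If $\rho(Z)=0$, both sums equal $\frac12\sum_i|\alpha_i(Z)|\le\kappa|Z|$. By compactness of the unit sphere there is therefore a constant $C_\beta$ such that
\begin{equation}\label{eq:Q}
	\chi(Z)^2\le2(1+\beta)\kappa^2\,Q(Z)\quad\text{for all }Z\in\fa,\qquad\text{where}\quad Q(Z):=|Z|^2+C_\beta\,\rho(Z)^2.
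\end{equation}

A \emph{splitting} of a point $y$ consists of an element $b\in\cB_1$, weights $\lambda_0,\ldots,\lambda_r\ge0$ with sum one, and vectors $\Delta_0,\ldots,\Delta_r\in\fa$ with $\sum_i\lambda_i\Delta_i=0$. Its \emph{endpoints} are the points $ybe^{\Delta_i}$. A \emph{splitting tree} of depth $k$ assigns a point $y_v$ to every node $v$ of the rooted $(r+1)$-ary tree of depth $k$. The root carries $x$, and the children of an internal node $v$ carry the endpoints of a splitting of $y_v$. The weights define a random walk from the root to a leaf, along which the heights $Z_v:=Z(y_v)$ form a martingale. We write $\mathsf P$ and $\mathsf E$ for probability and expectation with respect to this walk.

The following two propositions are deterministic.

\begin{proposition}\label{prop:Tree}
	There are constants $k$ and $C_1$ with the following property. Let $\cS$ be the set of sample points $p$ with $|\langle H,Z(p)\rangle|\le C_1T^2$. If $x\in K_{\gamma,R}$, then there is a splitting tree of depth $k$ with $|Z_v|\le C_1T$ for all $v$ and
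	\[
		\mathsf E\,Q(Z_{\rm leaf})\le(1+5\beta)T^2,\qquad\mathsf P(y_{\rm leaf}\in\cS)\ge1-\beta.
	\]
\end{proposition}

\begin{proof}
	Put $M:=2/\beta$. The integer $k$ is chosen in Step 2, independently of $C_1$. Let $\Omega:=B(x,3k\sqrt M\,T)$, and choose $C_1\ge M$ such that $Q(Z(y))+MT^2\le C_1T^2$ on $\Omega$.

	\paragraph{Step 1: A value function.}
	Let $u_0$ vanish on the closed set
	\[
		\cS\ \cup\ \{y:Q(Z(y))\ge MT^2\}\ \cup\ (X\setminus\operatorname{int}\Omega),
	\]
	and let $u_0:=MT^2$ elsewhere. Define
	\begin{equation}\label{eq:Value}
		u_{j+1}(y):=\inf\sum_{i=0}^r\lambda_i\big(Q(\Delta_i)+u_j(ybe^{\Delta_i})\big),
	\end{equation}
	with the infimum over all splittings of $y$. The trivial splitting shows that $0\le u_{j+1}\le u_j\le MT^2$, and it is optimal if $Q(Z(y))\ge MT^2$. Otherwise it suffices to consider splittings whose endpoints all satisfy $Q(Z)\le MT^2$. Indeed, an offending $\Delta_i$ can be replaced by $s_i\Delta_i$, with $s_i\in(0,1)$ chosen such that $Q(Z(y)+s_i\Delta_i)=MT^2$, and $\lambda_i$ by $\lambda_i/s_i$. After renormalising the weights, the sum in \eqref{eq:Value} has not increased. The infimum may thus be taken over a fixed compact set of parameters. By induction it is attained and $u_j$ is lower semicontinuous.

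	Put $\bar u:=\frac1k\sum_{j=0}^{k-1}u_j$ and $\tau:=MT^2/k$. Averaging \eqref{eq:Value} over $j$ gives, for every splitting of every $y$,
	\begin{equation}\label{eq:AlmostConvex}
		\bar u(y)-\tau\le\sum_i\lambda_i\big(Q(\Delta_i)+\bar u(ybe^{\Delta_i})\big).
	\end{equation}
	Taking all $\Delta_i=0$ and using $\cB_1^{-1}=\cB_1$, we get $|\bar u(yb)-\bar u(y)|\le\tau$ for $b\in\cB_1$. Next fix $n\in N$, and write the convex envelope of $Z\mapsto\bar u(ne^Z)+Q(Z)$ as $f_n+Q$. By Carath\'eodory's theorem and \eqref{eq:AlmostConvex} with trivial $b$,
	\begin{equation}\label{eq:Envelope}
		\bar u(ne^Z)-\tau\le f_n(Z)\le\bar u(ne^Z).
	\end{equation}
	By convexity, for each $Z$ there is $\zeta\in\fa$ with $f_n(Z+\Delta)\ge f_n(Z)+\langle\zeta,\Delta\rangle-Q(\Delta)$ for all $\Delta$. Since $|f_n|\le MT^2$, the choice $|\Delta|=T$ gives $|\zeta|\le CT$. Hence $f_n$ is $CT$-Lipschitz, with $C$ independent of $k$.

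	\paragraph{Step 2: Smoothing.}
	Fix smooth probability densities $\psi_0$ on $\fn$ and $\varphi_0$ on $\fa$, supported in the unit balls, such that the support of $\varphi_0$ is a compact subset of $\fa^+$. Let $\psi(\exp Y):=R^{m/2}\psi_0(R^{1/2}Y)$ and $\varphi(W):=(\sigma T)^{-r}\varphi_0(W/(\sigma T))$, where $\sigma\in(0,1)$. Put
	\[
		\hat u(y):=\int_N\bar u(yb)\psi(b)\,\dint b,\qquad u(y):=\int_\fa\hat u(ye^W)\varphi(W)\,\dint W.
	\]
	Then $u$ is smooth and $0\le u\le MT^2$. By Step 1, $|\hat u(ne^Z)-f_n(Z)|\le2\tau$. Writing $\partial$ for derivatives along the flats $y\exp\fa$, we obtain
	\[
		|u-\bar u|\le C\sigma T^2+3\tau,\qquad\partial^2(u+Q)\succeq-\frac{C\tau}{(\sigma T)^2}\,I,
	\]
	with $C$ independent of $\sigma$ and $k$. We fix $\sigma$ small and then $k$ large, so that
	\begin{equation}\label{eq:Smooth}
		|u-\bar u|\le\beta T^2,\qquad\partial^2(u+Q)\succeq-\beta I.
	\end{equation}
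	From now on constants may depend on $\sigma$ and $k$. In particular $|\partial u|\le CT$.

	Regard the $E_i$ as left-invariant vector fields. Differentiating $\psi$ gives $|E_i\hat u|\le CT^2R^{1/2}$ and $|E_iE_j\hat u|\le CT^2R$. Since $\exp(sE_i)e^W=e^W\exp(se^{-\alpha_i(W)}E_i)$, we have
	\[
		E_iu(y)=\int_\fa(E_i\hat u)(ye^W)\,e^{-\alpha_i(W)}\varphi(W)\,\dint W,
	\]
	and $\alpha_i(W)\ge cT$ on the support of $\varphi$. The same computation applies to $E_iE_ju$, and a derivative $\partial$ of $E_iu$ falls on the kernel. Using also $[Z,E_i]=\alpha_i(Z)E_i$, we find
	\begin{equation}\label{eq:Transversal}
		|E_iu|+|\partial E_iu|+|E_i\partial u|\le\delta R^{1/2},\qquad|E_iE_ju|\le\delta R,\qquad\text{where }\delta:=CT^2e^{-cT}.
	\end{equation}

	\paragraph{Step 3: A convex function.}
	Define
	\[
		g(y):=-2\langle H,Z(y)\rangle+Q(Z(y))+(1-\beta)u(y).
	\]
	By \eqref{eq:Smooth}, $\partial^2g=\beta\,\partial^2Q+(1-\beta)\,\partial^2(u+Q)\succeq\beta I$. On $\Omega$ we have $\partial g=-2H+O(T)$, and hence $-\alpha_i(\partial g)\ge cR$ for all $i$. By \eqref{eq:Geodesic} and \eqref{eq:Transversal}, the second derivative of $g$ along any geodesic in $\Omega$ is at least
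	\[
		\beta|\dot Z|^2+cR|\omega|^2-C\delta\big(R^{1/2}|\dot Z||\omega|+R|\omega|^2\big).
	\]
	This is non-negative because $\delta$ is small. Thus $g$ is convex on $\Omega$.

	\paragraph{Step 4: Separation.}
	We claim that $g(y)\le(1+2\beta)T^2$ whenever $y\in\Omega\cap B_R$ is a sample point or lies on the boundary of $\Omega$. By \eqref{eq:Distance}, the height $Z$ of $y$ satisfies
	\[
		-2\langle H,Z\rangle+|Z|^2\le\ell(x)^2+1\le T^2+1.
	\]
	In particular $\langle H,Z\rangle\ge-T^2$. If $\langle H,Z\rangle>C_1T^2$, then $g(y)\le0$ by the choice of $C_1$. Otherwise $u_0(y)=0$, so $u(y)\le\beta T^2$ by \eqref{eq:Smooth}. In this case also $|\rho(Z)|\le|\rho|\,(|\langle H,Z\rangle|/|H|+\theta|Z|)\le C\theta T$. Hence $g(y)\le T^2+1+C\theta^2T^2+\beta T^2$, which proves the claim.

	Consequently the set $D:=B_R\setminus\{y\in\Omega:g(y)>(1+2\beta)T^2\}$ is closed and contains all sample points. It is also convex. Indeed, if a segment with endpoints in $D$ meets $\Omega$, it does so in a subsegment whose endpoints are original endpoints or boundary points of $\Omega$ in $B_R$. By Step 3, $g\le(1+2\beta)T^2$ on this subsegment. So $x\in K_{\gamma,R}$ implies $x\in D$, that is, $(1-\beta)u(x)\le(1+2\beta)T^2$. It follows that
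	\[
		u_k(x)\le\bar u(x)\le u(x)+\beta T^2\le(1+5\beta)T^2.
	\]
	Optimal splittings in \eqref{eq:Value} now form a splitting tree with $Q(Z_v)\le MT^2$ for all $v$ and
	\[
		\mathsf E\big[Q(Z_{\rm leaf})+u_0(y_{\rm leaf})\big]=u_k(x)\le(1+5\beta)T^2,
	\]
	where we used the orthogonality of martingale increments. All leaves are within distance $k(1+2\sqrt M\,T)$ of $x$, so they lie in the interior of $\Omega$. At a leaf outside $\cS$, the expression in brackets is therefore at least $MT^2$. By Markov's inequality these leaves have probability at most $2/M=\beta$.
\end{proof}

We associate a graph $\Gamma$ with the tree from Proposition~\ref{prop:Tree}. Add a node $*$ as the parent of the root, and write $v^-$ for the parent of $v$. Delete the leaves which do not carry a point of $\cS$. Identify each remaining leaf with the point it carries, keeping all edges, and let $\cP\subset\cS$ be the set of these points. The resulting graph $\Gamma$ is connected. It may have cycles, because several leaves can carry the same point. Its edges $\{v^-,v\}$ are indexed by the undeleted nodes $v$ of the tree.

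Each vertex of $\Gamma$ carries an element of $N$. We let $n_*$ be the neutral element and write $p=n_pe^{Z(p)}$ for $p\in\cP$. For an internal node $v$ we write $y_vb_v=n_ve^{Z_v}$, where $b_v\in\cB_1$ comes from the splitting at $v$. For every edge we then have
\begin{equation}\label{eq:Edge}
	y_v=n_{v^-}e^{Z_v},\qquad e^{-Z_v}\,n_{v^-}^{-1}n_v\,e^{Z_v}\in\cB_1.
\end{equation}
Consider families $Y=(Y_v)$ of vectors in $\fn$, indexed by the vertices of $\Gamma$, with $Y_*=0$. The linearisation of the constraints \eqref{eq:Edge} leads to the positive definite quadratic form
\[
	\cE(Y):=\sum_{\text{edges}}\big|\Ad(y_v)^{-1}(Y_v-Y_{v^-})\big|^2.
\]

\begin{proposition}\label{prop:Determinant}
	Let $Y$ be the Gaussian vector with density proportional to $e^{-\cE/2}$. There is a non-empty set $A\subset\cP$ such that
	\[
		\frac12\log\det\Cov\big(\Ad(p)^{-1}Y_p\big)_{p\in A}\le\Big(1-\frac\eps2\Big)L\,|A|.
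	\]
\end{proposition}

\begin{proof}
	Let $\xi$ be a standard Gaussian vector in $\fn$, independent of $Y$. For $v=*$ or an internal node $v$, for $A\subset\cP$ and $Z\in\fa$, put
	\[
		F_v(A,Z):=\frac12\log\det\Cov\Big(\Ad(p)^{-1}\big(Y_p-Y_v+\Ad(n_ve^Z)\xi\big)\Big)_{p\in A},\qquad F_v(\varnothing,Z):=0.
	\]
	For $\pi\in[0,\infty)^\cP$ we use the Lov\'asz extension
	\[
		\widehat F_v(\pi,Z):=\int_0^\infty F_v(\{p:\pi(p)>s\},Z)\,\dint s.
	\]

	\paragraph{Step 1: Dependence on the height.}
	Let $\Sigma_A$ be the covariance matrix of $(\Ad(n_v)^{-1}(Y_p-Y_v))_{p\in A}$, which is positive definite. Let $J_A:\fn\to\fn^A$ be the diagonal embedding, and put $P_A:=J_A^\tp\Sigma_A^{-1}J_A$ and $P_\varnothing:=0$. The formula
	\[
		\langle P_A\zeta,\zeta\rangle=\sup_{z\in\fn^A}\big(2\langle z,J_A\zeta\rangle-\langle\Sigma_Az,z\rangle\big)
	\]
	shows that $P_A$ increases with $A$. By the matrix determinant lemma,
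	\[
		F_v(A,Z)=\mathrm{const}(v,A)+\frac12\log\det\big(I+e^{\ad Z}P_A\,e^{\ad Z}\big).
	\]
	Expanding in principal minors of $P_A$ writes the last determinant as a non-negative combination of exponentials of linear forms in $Z$. Hence $F_v(A,\cdot)$ and $\widehat F_v(\pi,\cdot)$ are convex. The derivative in direction $\Delta$ is
	\begin{equation}\label{eq:Derivative}
		\partial_\Delta F_v(A,Z)=\sum_{i=1}^m\alpha_i(\Delta)\,q_i(A,Z),
	\end{equation}
	where $q_i(A,Z)$ is the $i$th diagonal entry of $I-(I+e^{\ad Z}P_Ae^{\ad Z})^{-1}$. This entry lies in $[0,1]$ and increases with $A$.

	\paragraph{Step 2: One splitting.}
	For a node $v$ and $p\in\cP$, let $\pi_v(p)$ be the probability that the walk started at $v$ ends at a leaf carrying $p$. Let $v$ be internal, with children $w$ of weights $\lambda_w$. Then $\pi_v=\sum_w\lambda_w\pi_w$ and $Z_v=\sum_w\lambda_wZ_w$. We claim that
	\begin{equation}\label{eq:OneStep}
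		\widehat F_v(\pi_v,Z_v)\le\sum_w\lambda_w\Big(\widehat F_v(\pi_w,Z_w)+\chi(Z_w-Z_v)\,|\pi_w-\pi_v|\Big),
	\end{equation}
	where $|\cdot|$ is the Euclidean norm on $\RR^\cP$.

	List $\cP$ as $p_1,p_2,\ldots$ in non-increasing order of $\pi_v$, and put $A_j:=\{p_1,\ldots,p_j\}$. Define $G(Z)\in\RR^\cP$ by $G(Z)(p_j):=F_v(A_j,Z)-F_v(A_{j-1},Z)$. The function $F_v(\cdot,Z)$ is submodular, because conditioning on more variables decreases a Gaussian conditional covariance. Hence $\sum_{p\in A}G(Z)(p)\le F_v(A,Z)$ for all $A$, with equality for $A=A_j$. Integrating over level sets gives $\langle G(Z),\pi\rangle\le\widehat F_v(\pi,Z)$ for all $\pi$ and $Z$, with equality if $\pi=\pi_v$. Since $\sum_w\lambda_w(\pi_w-\pi_v)=0$, we obtain
	\[
		\sum_w\lambda_w\widehat F_v(\pi_w,Z_w)\ge\sum_w\lambda_w\widehat F_v(\pi_v,Z_w)+\sum_w\lambda_w\big\langle G(Z_w)-G(Z_v),\pi_w-\pi_v\big\rangle.
	\]
	By convexity, the first sum on the right is at least $\widehat F_v(\pi_v,Z_v)$. By \eqref{eq:Derivative} we can write $\partial_\Delta G=\sum_i\alpha_i(\Delta)\mu_i$, where each $\mu_i\in\RR^\cP$ has non-negative entries with sum at most one. Thus $\partial_\Delta G$ is the difference of two non-negative vectors, whose norms are at most $\sum_i\alpha_i(\Delta)^+$ and $\sum_i\alpha_i(\Delta)^-$. Their inner product is non-negative, so $|\partial_\Delta G|\le\chi(\Delta)$. Therefore $|G(Z_w)-G(Z_v)|\le\chi(Z_w-Z_v)$, and \eqref{eq:OneStep} follows.

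	\paragraph{Step 3: Passing from one flat to the next.}
	Since $\cE$ dominates each of its summands, every edge satisfies
	\begin{equation}\label{eq:EdgeCov}
		\Cov\big(\Ad(y_v)^{-1}(Y_v-Y_{v^-})\big)\preceq I.
	\end{equation}
	Let $v$ be internal, and write $Y_p-Y_{v^-}=(Y_p-Y_v)+(Y_v-Y_{v^-})$. By \eqref{eq:EdgeCov} and the boundedness of $\Ad(b_v)^{\pm1}$,
	\begin{align*}
		\Cov\big(Y_p-Y_{v^-}+\Ad(y_v)\xi\big)_{p\in A}
		 & \preceq2\Cov(Y_p-Y_v)_{p\in A}+3\Cov\big(J_A\Ad(y_v)\xi\big) \\
		 & \preceq C\Cov\big(Y_p-Y_v+\Ad(y_vb_v)\xi\big)_{p\in A}.
	\end{align*}
	Hence $F_{v^-}(A,Z_v)\le F_v(A,Z_v)+C|A|$. As $\pi_v$ has total mass at most one,
	\begin{equation}\label{eq:Switch}
		\widehat F_{v^-}(\pi_v,Z_v)\le\widehat F_v(\pi_v,Z_v)+C.
	\end{equation}
	If $v$ is a leaf carrying $p\in\cP$, then $\widehat F_{v^-}(\pi_v,Z_v)=F_{v^-}(\{p\},Z_v)\le\frac m2\log2$, again by \eqref{eq:EdgeCov}. At all other leaves $\pi_v=0$, so $\widehat F_{v^-}(\pi_v,Z_v)=0$.

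	\paragraph{Step 4: Summation.}
	Let $(\pi_j,Z_j)_{j=0}^k$ be the values along the walk. Applying \eqref{eq:Switch} and \eqref{eq:OneStep} alternately gives
	\[
		\widehat F_*(\pi_0,0)\le\mathsf E\sum_{j=1}^k\chi(Z_j-Z_{j-1})\,|\pi_j-\pi_{j-1}|+C.
	\]
	Both sequences are martingales. Hence $\mathsf E\sum_j|\pi_j-\pi_{j-1}|^2\le\mathsf E|\pi_k|^2\le1$ and $\mathsf E\sum_jQ(Z_j-Z_{j-1})=\mathsf EQ(Z_k)$. The Cauchy--Schwarz inequality, \eqref{eq:Q} and Proposition~\ref{prop:Tree} yield
	\[
		\widehat F_*(\pi_0,0)\le(1+3\beta)\sqrt2\,\kappa T+C=(1+3\beta)(1-\eps)L+C.
	\]
	On the other hand, $\int_0^\infty|\{\pi_0>s\}|\,\dint s=\sum_p\pi_0(p)\ge1-\beta$. Some non-empty level set $A$ of $\pi_0$ therefore satisfies
	\[
		\frac{F_*(A,0)}{|A|}\le\frac{(1+3\beta)(1-\eps)L+C}{1-\beta}\le\Big(1-\frac\eps2\Big)L.
	\]
	Omitting the independent summand $\xi$ in $F_*(A,0)$ only decreases the determinant.
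\end{proof}

The next lemma turns this infinitesimal bound into a bound on volume. It is a variant of Yomdin's theorem \cite{Yom}, and we include the short proof.

\begin{lemma}\label{lem:Sard}
	Let $\Psi:\RR^{n_1}\to\RR^{n_2}$ be a polynomial map with everywhere injective differential, let $\pr:\RR^{n_1}\to\RR^j$ be a coordinate projection, and let $J>0$. Put
	\[
		\cZ:=\big\{z:|\Psi(z)|\le1,\ \det\big(\pr\,(D\Psi(z)^\tp D\Psi(z))^{-1}\pr^\tp\big)\le J^2\big\}.
	\]
	Then $\pr(\cZ)$ has Lebesgue measure at most $CJ$, where $C$ depends only on $n_1$, $n_2$ and the degree of $\Psi$.
\end{lemma}

\begin{proof}
	We use three standard properties of semialgebraic families \cite[Chapters 3, 6 and 7]{vdD}: projections admit semialgebraic sections, semialgebraic maps are $C^1$ on an open set of full measure in their domain, and the discrete members of a family have uniformly bounded cardinality. We treat $J$ and the coefficients of $\Psi$ as parameters of the family.

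	Let $s:\pr(\cZ)\to\cZ$ be a section of $\pr$, and let $U$ be an open set of full measure in $\pr(\cZ)$ on which $s$ is $C^1$. For a positive definite matrix $G$, the minimum of $\langle Gz,z\rangle$ subject to $\pr z=\zeta$ is $\langle(\pr G^{-1}\pr^\tp)^{-1}\zeta,\zeta\rangle$. Since $\pr\circ Ds=I$, the Gram determinant of $D(\Psi\circ s)$ is therefore at least $J^{-2}$ on $U$. By the Cauchy--Binet formula, the absolute values of its $j\times j$ minors have sum at least $1/J$. Each minor is the Jacobian of a map $U\to[-1,1]^j$. On the set where it is non-zero, this map has discrete fibres, hence fibres with at most $C$ points. By the area formula the absolute value of each minor has integral at most $C$. Thus $U$ has measure at most $CJ$.
\end{proof}

\begin{proof}[Completion of the proof of part (i)]
	Suppose that $x\in K_{\gamma,R}$, and take the tree and the set $A$ from Propositions~\ref{prop:Tree} and~\ref{prop:Determinant}. Partition $\fa$ into unit cubes, and let $\bar Z_v$ be the centre of the cube containing $Z_v$. By the \emph{pattern} we mean the abstract graph $\Gamma$, its vertex subset $A$, and the vectors $\bar Z_v$. There are at most $CT^C$ possible patterns. For each of them, consider the map $\Psi$ with components
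	\[
		\Psi_v:=R^{1/2}\log\big(e^{-\bar Z_v}\,n_{v^-}^{-1}n_v\,e^{\bar Z_v}\big)\in\fn,
	\]
	one for each edge, as a function of the variables $\log n_v$ for the vertices $v\ne*$. It is polynomial of bounded degree.

	Describe a variation of the variables by $Y_v:=\dot n_vn_v^{-1}$. This differs from the variation of $\log n_v$ by a linear map of determinant one. If $\bar b_v$ is the group element inside the logarithm, then
	\[
		\dot{\bar b}_v\,\bar b_v^{-1}=\Ad(n_{v^-}e^{\bar Z_v})^{-1}(Y_v-Y_{v^-}).
	\]
	As $\Gamma$ is connected, $D\Psi$ is injective everywhere. At the configuration given by the tree, \eqref{eq:Edge} and $|Z_v-\bar Z_v|\le C$ show that $|\Psi|\le C$. In particular the $\bar b_v$ lie in a fixed compact set, and so $|D\Psi(Y)|^2\ge cR\,\cE(Y)$. Let $\pr$ be the projection onto $(\log n_p)_{p\in A}$. Since $\Ad(p)$ has determinant $e^{2\rho(Z(p))}$ on $\fn$, Proposition~\ref{prop:Determinant} gives
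	\[
		\det\big(\pr\,(D\Psi^\tp D\Psi)^{-1}\pr^\tp\big)^{1/2}\le J:=C\prod_{p\in A}R^{-m/2}\,e^{2\rho(\bar Z_p)}\,e^{(1-\eps/2)L}.
	\]
	We apply Lemma~\ref{lem:Sard} to a constant multiple of $\Psi$. It shows that $(\log n_p)_{p\in A}$ belongs to a \emph{deterministic} set, depending on the pattern, of measure at most $CJ$. In addition, each $Z(p)$ lies in the part of the unit cube around $\bar Z_p$ where $|\langle H,Z\rangle|\le C_1T^2$, and this part has measure at most $CT^2/R$.

	The points of $A$ are distinct. By the multivariate Mecke equation and \eqref{eq:Volume}, the expected number of tuples of distinct Poisson points with these two properties is at most
	\[
		C\Big(\gamma\,R^{-m/2}\,\frac{T^2}{R}\,e^{(1-\eps/2)L}\Big)^{|A|}=C\big(T^2e^{-\eps L/2}\big)^{|A|}.
	\]
	Summing over the patterns and using $T\le CL$ and $|A|\ge1$, we obtain $\PP(x\in K_{\gamma,R})\le e^{-\eps L/4}$.
\end{proof}

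\subsection{Proof of Theorem~\ref{thm:Threshold}, part (ii)}\label{sec:Inner}

Write $\ell:=\ell(x)\le\theta R$, and put
\[
	k:=\lceil4/\eps\rceil,\qquad\Lambda:=(1-\eps/4)\sqrt2\,\ell,\qquad t:=e^{-\eps\kappa\ell/(6d)},\qquad\cW:=\{W\in\fa:|W|\le1,\ |\langle H,W\rangle|\le1\}.
\]
The hypothesis implies $\kappa\Lambda-L\ge\eps\kappa\ell/3$. Since $L\ge a\log R$, there is an integer $\nu=\nu(X,\eps,a)$ with $t^\nu\le R^{-3}$. The construction below is applied in $\nu$ successive rounds, and the constants may grow from one round to the next.

Let $U_0\in\fa$ attain the maximum in \eqref{eq:Kappa}, and choose a unit vector $U\perp H$ with $|U-U_0|\le C\theta$. Let $Z^\perp$ denote the projection of $Z$ onto $H^\perp$, and put
\[
	\Pi(Z):=\ell^2+2\langle H,Z\rangle-|Z^\perp|^2,\qquad\Pi(y):=\Pi(Z(y)).
\]
All points $y$ which occur below satisfy $\dist(x,y)\le C\ell$ and $|\Pi(y)|\le C\ell^2$. For their heights we have $|Z-Z^\perp|\le C\ell^2/R\le C\theta\ell$. By \eqref{eq:Distance},
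\begin{equation}\label{eq:Power}
	R^2-\dist(o,y)^2\ge\Pi(y)-C\theta^2\ell^2-1.
\end{equation}
Such a point is called a \emph{starting point} if $|\Pi(y)-\ell^2|\le3$. We shall bound the convex function $\Phi:=\dist(\cdot,K_{\gamma,R})$ at starting points, on an event on which the hull is non-empty.

\paragraph{Step 1: Small displacements.}
Suppose that $W:=Z(y^*)-Z(y)\in t\cW$ and $\dist(y^*,ye^W)\le CtR^{-1/2}$. We claim that there is a starting point $\hat y$, determined by $y$ and $y^*$, such that
\begin{equation}\label{eq:Hop}
	\Phi(y^*)\le\Phi(y)+t\big(\Phi(\hat y)+C\ell^2/R\big).
\end{equation}
Consider the geodesic which is at $y$ at time $0$ and at $y^*$ at time $t$. Its speed is at most $2$. Let $y'$ be its position at time $1$. Its distance from the flat $y\exp\fa$ is a convex function of time which vanishes at $0$ and has right derivative $|\omega(0)|$ there. Hence $|\omega(0)|\le CR^{-1/2}$. By \eqref{eq:Geodesic} and Gronwall's inequality, $|\ddot Z|\le C/R$ on $[0,1]$. It follows that $Z(y')-Z(y)=W/t+O(1/R)\in C\cW$, so $|\Pi(y')|\le C\ell^2$. Moving $y'$ within $y'\exp\fa$, parallel to $H$, by a distance of at most $C\ell^2/R$ gives a point $\hat y$ with $\Pi(\hat y)=\ell^2$. Now \eqref{eq:Hop} follows from $\Phi(y^*)\le(1-t)\Phi(y)+t\Phi(y')$.

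\paragraph{Step 2: Large target sets.}
For a sign $\varsigma\in\{\pm1\}$, let $N_\varsigma$ be the subgroup of $N$ whose Lie algebra is spanned by the $E_i$ with $\varsigma\alpha_i(U_0)>0$. Let $N_\varsigma'$ be the subgroup corresponding to the remaining $E_i$. Multiplication $N_\varsigma\times N_\varsigma'\to N$ is a bijection which maps the product of Haar measures to Haar measure. For a point $y$ and a vector $\Delta=-\varsigma\Lambda U_0+O(\theta\ell)$, define
\[
	\mathcal T(y,\varsigma,\Delta):=\big\{y\,b\,e^\Delta\,b'\,e^W:b\in\cB_t\cap N_\varsigma,\ b'\in\cB_t\cap N_\varsigma',\ W\in t\cW\big\}.
\]
Since $\rho(U_0)=0$, the positive numbers among the $\varsigma\alpha_i(U_0)$ add up to $\kappa$. The conjugation $b\mapsto e^{-\Delta}be^\Delta$ therefore multiplies Haar measure on $N_\varsigma$ by at least $e^{\kappa\Lambda-C\theta\ell}$. Translating the set by $(ye^\Delta)^{-1}$ and using \eqref{eq:Volume}, we find
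\begin{equation}\label{eq:Target}
	\gamma\vol\big(\mathcal T(y,\varsigma,\Delta)\big)\ge c\,\gamma\,(tR^{-1/2})^m\,\frac{t^r}{R}\,e^{\kappa\Lambda-C\theta\ell}=c\,t^d\,e^{\kappa\Lambda-L-C\theta\ell}\ge e^{\eps\kappa\ell/10}.
\end{equation}
We shall look for Poisson points in a bounded number of such sets, each determined by the points found earlier. Split $\eta_\gamma$ into that many independent Poisson processes of equal intensity, and use a new one for each set. By \eqref{eq:Target}, all attempts succeed with probability at least $1-\exp(-e^{cL})$. We work on this event.

\paragraph{Step 3: A martingale of heights.}
Fix a starting point $y$. To each node $v$ of the binary tree of depth $k$ we assign a real number $z_v$ and a sign $\varsigma_v$, beginning with $(0,+1)$ at the root. A node $v$ of generation $j<k$ has a \emph{forward} and a \emph{backward} child, with data
\[
	\Big(z_v+\varsigma_v\frac\Lambda k,\ \varsigma_v\Big)\qquad\text{and}\qquad\Big(z_v-\varsigma_v\frac{(j+1)\Lambda}{k},\ -\varsigma_v\Big),
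\]
and with weights $\frac{j+1}{j+2}$ and $\frac1{j+2}$, respectively. The increment of $z$ has mean zero and variance $(j+1)\Lambda^2/k^2$. For $v$ of generation $j$, define $Z_v\in\fa$ by
\[
	Z_v^\perp:=Z(y)^\perp+z_vU,\qquad\Pi(Z_v):=\Pi(y)-\frac{j(j+1)}{2k^2}\Lambda^2.
\]
In each step $\Pi$ decreases by exactly the mean increase of $|Z^\perp|^2$. Hence $\langle H,Z_v\rangle$ is a martingale too, and $Z_v$ lies on the segment between the heights of its two children. At the leaves,
\[
	\Pi(Z_v)\ge\ell^2-3-(1+1/k)(1-\eps/4)^2\ell^2\ge\eps\ell^2/4-3.
\]
By \eqref{eq:Power}, all points within distance $C\ell$ of $x$ whose height lies in $Z_v+t\cW$ for a leaf $v$ belong to $B_R$. This applies to all target sets used below, so the points found in them are sample points.

Let $v^\circ$ be the leaf reached from $v$ by forward steps only. If $v$ has generation $j<k$ and backward child $w$, then
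\begin{equation}\label{eq:Ahead}
	Z_{v^\circ}-Z_v=\varsigma_v\Big(1-\frac jk\Big)\Lambda U_0+O(\theta\ell),\qquad Z_{w^\circ}-Z_v=-\varsigma_v\Lambda U_0+O(\theta\ell).
\end{equation}

\paragraph{Step 4: Lifting the martingale to $X$.}
We construct points $y_v$ of height $Z_v$ such that, for $v$ of generation $j$, a sample point has been found in
\begin{equation}\label{eq:Invariant}
	y_v\,e^{Z_{v^\circ}-Z_v}\,(\cB_t)^{j+1}\exp(t\cW),
\end{equation}
where $(\cB_t)^{j+1}$ is the set of products of $j+1$ elements of $\cB_t$. For the root $v$, find a point in $\mathcal T(y,-1,Z_{v^\circ}-Z_v)$, let $b$ be the corresponding parameter, and put $y_v:=yb$.

Now suppose that $y_v$ has been constructed for an internal node $v$ with backward child $w$. Find a point in $\mathcal T(y_v,\varsigma_v,Z_{w^\circ}-Z_v)$, with parameter $b_v\in\cB_t\cap N_{\varsigma_v}$. For both children $v'$ of $v$ put $y_{v'}:=y_vb_ve^{Z_{v'}-Z_v}$. For the backward child, the new sample point lies in the set \eqref{eq:Invariant}. For the forward child we keep the old sample point. To justify this, put $\Delta:=Z_{v^\circ}-Z_v$. By \eqref{eq:Ahead}, $\alpha_i(\Delta)\ge0$ whenever $\varsigma_v\alpha_i(U_0)>0$. Therefore $e^{-\Delta}b_v^{-1}e^\Delta\in\cB_t$, that is, $y_ve^\Delta\in y_vb_ve^\Delta\cB_t$, as required.

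We now estimate $\Phi$ from the leaves to the root. By \eqref{eq:Invariant}, Step 1 applies to the passage from a sample point, where $\Phi=0$, to the point $y_v$ of the corresponding leaf. For internal $v$, the point $y_vb_v$ lies on the geodesic segment between the points of the two children, so $\Phi(y_vb_v)$ is at most the larger of their values. Step 1 also applies to the passage from $y_vb_v$ to $y_v$, and from the point of the root to $y$. Altogether we obtain at most $2^{k+1}$ new starting points $\hat y$ such that
\begin{equation}\label{eq:Round}
	\Phi(y)\le(k+2)\,t\,\Big(\max_{\hat y}\Phi(\hat y)+C\ell^2/R\Big).
\end{equation}

\paragraph{Step 5: Iteration.}
Let $\zeta_1,\ldots,\zeta_d$ be an orthonormal basis of the tangent space at $x$. The $2d$ points $\exp_x(\pm\zeta_i/R)$ are starting points. We apply \eqref{eq:Round} to them, then to the new starting points, and so on for $\nu$ rounds. This uses a bounded number of target sets, as required in Step 2. Since $\Phi\le3R$ at all points involved,
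\[
	\Phi\big(\exp_x(\pm\zeta_i/R)\big)\le Ct^\nu R+Ct\ell^2/R<\frac1{\sqrt d\,R}
\]
for large $R$. If $x$ were not in $K_{\gamma,R}$, the gradient of $\Phi$ at $x$ would be a unit vector. By convexity, one of these $2d$ values would then be at least $1/(\sqrt d\,R)$. Hence $x\in K_{\gamma,R}$.\qed

\subsection{Proofs of Theorem~\ref{thm:Volume}, its corollaries and Proposition~\ref{prop:Elementary}}

\begin{proof}[Proof of Theorem~\ref{thm:Volume}]
	Put $h:=L^2/(4\kappa^2R)$, so that $1/R\ll h\ll L\ll R$. Fix $\eps\in(0,1)$, and let
	\[
		B^\pm:=\{x\in B_R:\sqrt2\,\kappa\,\ell(x)\ge(1\pm\eps)L\}.
	\]
	These are balls of radii $R-((1\pm\eps)^2+o(1))h$. By \eqref{eq:Shell}, their relative volumes are
	\[
		v_\pm:=\frac{\vol(B^\pm)}{\vol(B_R)}=\exp\big(-2|\rho|\,((1\pm\eps)^2+o(1))\,h\big).
	\]
	We have $v_+(1-\xi_+)\le V_{\gamma,R}\le v_-(1+\xi_-)$, where
	\[
		\xi_+:=\frac{\vol(B^+\setminus K_{\gamma,R})}{\vol(B^+)},\qquad\xi_-:=\frac{\vol(K_{\gamma,R}\setminus B^-)}{\vol(B^-)}.
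	\]
	Theorem~\ref{thm:Threshold}, the bound \eqref{eq:Atypical} and Fubini's theorem give
	\[
		\EE\xi_+\le\exp(-e^{cL})+\frac{e^{-cR}}{v_+},\qquad\EE\xi_-\le e^{-cL}\,\frac{1-v_-}{v_-}+\frac{e^{-cR}}{v_-}.
	\]
	Here $1-v_-\le C\min\{1,h\}$, $1/v_\pm=e^{o(L)}$ and $L\ge c\log R$. Both expectations are therefore $o(\min\{1,h\})$. It follows that all limit points of $-h^{-1}\log\EE V_{\gamma,R}$ lie between $2|\rho|(1-\eps)^2$ and $2|\rho|(1+\eps)^2$. By Markov's inequality, the same bounds hold for $-h^{-1}\log V_{\gamma,R}$ up to errors which tend to zero in probability. Since $\eps$ is arbitrary and $2|\rho|h=c_XL^2/R$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:Fixed} and~\ref{cor:Window}]
	For fixed $\gamma$ we have $L\sim\frac{d-r+2}2\log R$ and $L^2/R\to0$. Corollary~\ref{cor:Fixed} thus follows from Theorem~\ref{thm:Volume}, the identity \eqref{eq:Efron} and Proposition~\ref{prop:Elementary}(b). In Corollary~\ref{cor:Window} with $0<s<\infty$ we have $L^2/R\to s^2$, and Theorem~\ref{thm:Volume} applies directly. The cases $s=0$ and $s=\infty$ follow because $K_{\gamma,R}$ is stochastically increasing in $\gamma$.
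\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Elementary}]
	(a) Let $y$ be an interior point of $B$. The ray from $y$ to the ideal centre of $B$ lies in a flat of dimension $r\ge2$. This flat contains a line through $y$ on which the Busemann function is constant. For small $s>0$, the $s$-neighbourhoods of both halves of this line lie in $B$ and have infinite volume. Almost surely each contains a Poisson point, and by convexity of the distance the segment between these two points passes within distance $s$ of $y$. Let $s\downarrow0$ along a sequence, and let $y$ range over a countable dense set.

	(b) The sectional curvature is bounded above by a negative constant. The convex function $\phi:=e^{\dist(o,\cdot)-R}$ therefore has Hessian at least $cI$ outside $B_{R-2}$. For $x\in B_R$, let $\psi_x$ be an isometric copy of a fixed smooth function, with support in $B(x,1)$ and $\psi_x(x)=1$. If $c_1\in(0,1/2)$ is small and $\phi(x)>1-c_1$, then $\phi+c_1\psi_x$ is convex on $X$ and exceeds $1$ at $x$. If $B(x,1)$ contains no Poisson point, this function is at most $1$ at all sample points, so $x\notin K_{\gamma,R}$. That event has probability $e^{-\gamma\vol(B_1)}$. By \eqref{eq:Shell}, the points with $\phi(x)>1-c_1$ make up a proportion of $B_R$ which is bounded away from zero.
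\end{proof}

\end{document}
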